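\documentclass[11pt]{amsart}
\usepackage{amssymb}

\title[Energy and charge by parking]{Energy equals charge in types $A$ and $C$,\\ by parking on a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\DeclareMathOperator{\charge}{charge}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\begin{document}

\begin{abstract}
Lenart and Schilling showed that the energy of a tensor product of column Kirillov--Reshetikhin crystals of type $A$ or $C$ is minus the charge. We give a short proof. The charge comes from a greedy procedure that crosses the columns from left to right, the energy comes from its mirror image, and the two procedures solve the same minimization problem. From crystal theory we assume only the facts needed to define the energy.
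\end{abstract}

\maketitle

\section{Introduction}

The energy function is the grading on tensor products of Kirillov--Reshetikhin (KR) crystals that arises from solvable lattice models~\cite{KMN}. Its definition is indirect. A local energy is specified by a recursion along affine crystal arrows, and its values are added up while the combinatorial $R$-matrix rearranges the tensor factors. The charge, in contrast, is found by scanning a word.

Lascoux and Sch\"utzenberger~\cite{LaSc} introduced the charge in their work on Kostka--Foulkes polynomials. Nakayashiki and Yamada~\cite{NY} identified it with the energy in type $A$; see also~\cite{Sh}. Later, Lenart~\cite{Le} extracted a type $C$ charge from the Ram--Yip formula for Macdonald polynomials. The purpose of this paper is to give a simple proof of the following theorem of Lenart and Schilling~\cite[Theorem 1.1]{LS}.

\begin{theorem}\label{thm.main}
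Let $B=B^{k_1,1}\otimes\cdots\otimes B^{k_N,1}$ be a tensor product of KR crystals of type $A_{n-1}^{(1)}$ or $C_n^{(1)}$, where $k_1\ge\cdots\ge k_N\ge1$. Then
\[
 D(b)=-\charge(b)\qquad\text{for all } b\in B,
\]
with $D$ as in Definition~{\rm\ref{def.D}} and the charge as in Section~{\rm\ref{sec.chargedef}}.
\end{theorem}

We know of two earlier routes to the full statement. The proof in~\cite{LS} follows both statistics along crystal arrows. It relies on the description of the energy as an affine grading~\cite{ST}, on the invariance of the charge under the classical operators (taken from~\cite{LL} in type $C$), and on an analysis of $e_0$. Since the type $C$ crystals are not perfect in general, it also needs a lattice path construction joining every ground state to a type $A$ filling, and the symplectic jeu de taquin. The second route is the theorem of Lenart, Naito, Sagaki, Schilling and Shimozono~\cite{LNSSS}, which computes the energy in all untwisted types by quantum Lakshmibai--Seshadri paths and the quantum alcove model. To reach the charge, one combines it with the bijections of~\cite{Le,LL}.

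Our proof uses none of these results, and it never examines how the charge behaves under a crystal operator. The idea is as follows. Both statistics are sums with one term for each tensor factor. For a factor of height $k$, the charge term counts the wraps made by $k$ cars that drive forward around a circle and park in the successive columns, from the first column to the given one. The energy term counts, with a minus sign, the wraps made by $k$ cars that do the journey in reverse. Greedy parking is optimal in either direction, so the two counts agree (Lemma~\ref{lem.chain}). Type $C$ is handled by the same lemma, once the right half of each split column is padded with the letters that the column does not use.

Two ingredients are known, and we include their short proofs so that the whole argument can be seen. Proposition~\ref{prop.NY} is the two-column rule of~\cite{NY}. The padding map is, up to conventions, Baker's embedding~\cite{Ba} of type $C$ into type $A$; its affine version and its compatibility with the $R$-matrix belong to the theory of virtual crystals of Okado, Schilling and Shimozono~\cite{OSS}. Parking on a circle is the pairing procedure of the multiline queues of Ferrari and Martin~\cite{FM}, which Kuniba, Maruyama and Okado~\cite{KMO} related to the $R$-matrix. Mandelshtam and Valencia-Porras related multiline queues to the charge~\cite{MV1}, and built type $C$ queues from split columns~\cite{MV2}. The partial order we use is a form of the semi-infinite Bruhat order on columns (see~\cite{Is}), and Lemma~\ref{lem.park} is an elementary analogue of Deodhar's extremal lifts in the Bruhat order. What we add is the comparison of the two directions of parking, and the observation that the charge does not notice the padding (Lemma~\ref{lem.pad}).

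Section~\ref{sec.crystals} fixes conventions and defines the energy. Section~\ref{sec.charge} recalls the charge and proves the two parking lemmas. Theorem~\ref{thm.main} is proved for type $A$ in Section~\ref{sec.A} and for type $C$ in Section~\ref{sec.C}. Section~\ref{sec.remarks} records a by-product and a question.

\section{Crystals and the energy function}\label{sec.crystals}

\subsection{Conventions}
We use the tensor product convention of~\cite{LS}, but number the factors from the left. To apply $f_i$, replace each factor by $\varphi_i$ signs $+$ followed by $\varepsilon_i$ signs $-$, and repeatedly delete adjacent pairs $-+$. What remains is the \emph{reduced $i$-signature}, and $f_i$ acts on the factor that owns its rightmost $+$. If there is no $+$, then $f_i$ is undefined.

Write $[m]=\{1,\dots,m\}$. A \emph{column} is a subset of $[m]$. In type $A_{m-1}^{(1)}$, the crystal $B^{k,1}$ consists of all columns of size $k$, and $f_i$ replaces $i$ by $i+1$ when $i$ is present and $i+1$ is not. Letters and indices are read modulo $m$, so $f_0$ replaces $m$ by $1$. For $k=0$ or $k=m$ we get the one-element crystal.

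\subsection{Columns of type $C$}\label{sec.KN}
In type $C_n^{(1)}$ we take $m=2n$ and $\ol x=2n+1-x$, so that the alphabet is $1<\dots<n<\ol n<\dots<\ol 1$. For a column $b$, put
\[
 P=\{x\in[n]: x\in b\},\qquad Q=\{x\in[n]:\ol x\in b\},\qquad I=P\cap Q=\{z_1>\dots>z_r\}.
\]
Starting from $t_0=n+1$, let $t_s$ be the largest element of $[n]\setminus(P\cup Q)$ below $\min(t_{s-1},z_s)$. We call $b$ a \emph{Kashiwara--Nakashima (KN) column} if $t_1,\dots,t_r$ all exist~\cite{KN,She}. In that case put $J=\{t_1,\dots,t_r\}$. The \emph{split form} of $b$ is the pair of columns
\[
 b^L=(P\setminus I)\cup J\cup\ol Q,\qquad b^R=P\cup\ol{Q\setminus I}\cup\ol J.
\]

The crystal $B^{k,1}$, for $1\le k\le n$, consists of the KN columns of size $k$. For $0<i<n$, list those of the letters $\ol i,\ \ol{i+1},\ i+1,\ i$ that occur in $b$, in this order and with the respective signs $-,+,-,+$. The signature rule then selects the letter on which $f_i$ acts, by $i\mapsto i+1$ or $\ol{i+1}\mapsto\ol i$. The operator $f_n$ replaces $n$ by $\ol n$ if $\ol n$ is absent, and $f_0$ replaces $\ol1$ by $1$. No KN column contains both $1$ and $\ol1$.

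\subsection{The energy}
We need the following standard facts, valid in both types~\cite{AK,KMN}; see also~\cite[Section 2]{OSS}. The crystal $B^{p,1}\otimes B^{k,1}$ is connected. There is a unique crystal isomorphism $\sigma\colon B^{p,1}\otimes B^{k,1}\to B^{k,1}\otimes B^{p,1}$, and $\sigma([p]\otimes[k])=[k]\otimes[p]$. There is a unique integer-valued function $H$ on $B^{p,1}\otimes B^{k,1}$ such that $H([p]\otimes[k])=0$ and, whenever $f_ix$ is defined,
\begin{equation}\label{eq.H}
 H(f_ix)-H(x)=
 \begin{cases}
  1&\text{if $i=0$ and $f_0$ acts on the left factor of both $x$ and $\sigma x$,}\\
  -1&\text{if $i=0$ and $f_0$ acts on the right factor of both $x$ and $\sigma x$,}\\
  0&\text{otherwise.}
 \end{cases}
\end{equation}

\begin{definition}\label{def.D}
Let $b=b_1\otimes\dots\otimes b_N$. Put $b_j^{(j)}=b_j$, and for $i<j$ let $b_j^{(i)}$ be the left factor of $\sigma(b_i\otimes b_j^{(i+1)})$. The \emph{energy} of $b$ is
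\[
 D(b)=\sum_{j=1}^N D_j(b),\qquad\text{where}\quad D_j(b)=\sum_{i<j}H\bigl(b_i\otimes b_j^{(i+1)}\bigr).
\]
This is the function $D=D^L$ of~\cite{LS}.
\end{definition}

It is convenient to treat $\sigma$ and $H$ together, as in~\cite{KMN}. A \emph{graded column} is a pair $(b,d)$ with $d\in\Z$; we call $d$ its \emph{degree}. The crystal operators act on $b$, and in addition $f_0$ raises the degree by $1$. If $\sigma(a\otimes b)=\tilde b\otimes\tilde a$ and $H(a\otimes b)=h$, put
\begin{equation}\label{eq.R}
 R\bigl((a,d)\otimes(b,d')\bigr)=(\tilde b,d'+h)\otimes(\tilde a,d-h).
\end{equation}
Then~\eqref{eq.H} says exactly that $R$ commutes with every $f_i$. We will twice identify two maps by the following observation.

\begin{lemma}\label{lem.unique}
Let $\Phi_1,\Phi_2$ map the graded version of $B^{p,1}\otimes B^{k,1}$ to a set carrying injective partial maps $g_i$. Suppose that $\Phi_s(f_ix)=g_i\Phi_s(x)$ for $s=1,2$ whenever $f_ix$ is defined, and that $\Phi_1$ and $\Phi_2$ agree on all elements $([p],d)\otimes([k],d')$. Then $\Phi_1=\Phi_2$.
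\end{lemma}

\begin{proof}
The maps agree at $x$ if and only if they agree at $f_ix$. By connectedness, every $x$ is joined by arrows to some $([p],d)\otimes([k],d')$.
\end{proof}

\section{The charge and parking}\label{sec.charge}

\subsection{The charge}\label{sec.chargedef}
Let $b=b_1\otimes\dots\otimes b_N$ be as in Theorem~\ref{thm.main}. In type $A$, label its columns $1<2<\dots<N$. In type $C$, use the columns $b_1^L,b_1^R,b_2^L,b_2^R,\dots$ instead, with labels $1<1'<2<2'<\cdots$. Form a word by writing, for $x=m,m-1,\dots,1$ in turn, the labels of the columns containing $x$, in decreasing order.

Scan this word from right to left, selecting one copy of each label in increasing order, always the first copy encountered. When the wanted label is not found, restart from the right end. Then erase the selected copies and begin a new round, until nothing is left. If $\ell$ is the largest unprimed label in a round, a restart in search of the label $i+1$ scores $\ell-i$. The total score is $\charge(b)$~\cite{LaSc,Le,LS}. The type $C$ definition presupposes that no restart occurs in search of a primed label; Lemma~\ref{lem.pad} reproves this.

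Each copy of a label comes from a letter of the corresponding column. Write the letters selected in round $s$ as row $s$ of a filling $c$. The scan meets the letters in increasing order, and equal letters in increasing order of their labels. So the first column of $c$ is increasing, and the other columns are filled from top to bottom by the following rule:
\begin{equation}\label{eq.rule}
 \parbox{0.82\textwidth}{if the entry to the left is $x$, take the first unused letter of the current column in the cyclic order $x,x+1,\dots,m,1,\dots,x-1$.}
\end{equation}
A restart corresponds to a \emph{descent} of $c$, that is, an entry larger than its right neighbor.

Let $\des_j(b)$ be the number of descents in the part of $c$ formed by the top $k_j$ rows and the columns with label at most $j$. A descent just before the column labeled $i+1$, in a row whose last unprimed label is $\ell$, is counted by $\des_j(b)$ exactly when $i<j\le\ell$. Hence
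\begin{equation}\label{eq.charge}
 \charge(b)=\sum_{j=1}^N\des_j(b).
\end{equation}
We will show that $D_j(b)=-\des_j(b)$ for every $j$.

\subsection{Parking on a circle}
Arrange the letters $1,\dots,m$ on a circle, and let $S,A$ be columns with $|S|\le|A|$. Put a car at each letter of $S$ and a parking space at each letter of $A$. One at a time, in some order, the cars drive in the increasing direction and take the first free space, which may be at their starting point. Let $T\subseteq A$ be the set of spaces taken, and let $w$ be the number of cars that \emph{wrap}, that is, cross the edge between $m$ and $1$. Define
\[
 \up_A(S,d)=(T,d+w).
\]
If the cars drive in the decreasing direction instead, taking the spaces $T'$ with $w'$ wraps, define
\[
 \down_A(S,d)=(T',d-w').
\]

For graded columns $X=(S,d)$ and $Y=(T,d')$ with $|S|=|T|$, put
\[
 F_{X,Y}(t)=d'-d+|S\cap[t]|-|T\cap[t]|\qquad(0\le t\le m).
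\]
Since $F_{X,Y}(0)=F_{X,Y}(m)$, this is a function on $\Z/m\Z$. Write $X\preceq Y$ if $F_{X,Y}\ge0$ everywhere. This is a partial order, because $F_{X,Y}+F_{Y,Z}=F_{X,Z}$ and $F_{X,Y}=0$ only for $X=Y$. For $|S|=k$ we have
\begin{equation}\label{eq.ends}
 (S,d)\preceq(S,d')\iff d\le d',\qquad\qquad ([k],0)\preceq(S,d)\iff d\ge0.
\end{equation}
We say that $(T,d)$ \emph{lies in} $A$ if $T\subseteq A$.

\begin{lemma}\label{lem.park}
Let $X=(S,d)$ with $|S|\le|A|$. Then $\up_AX$ is the least $Y\succeq X$ that lies in $A$, and $\down_AX$ is the greatest $Y\preceq X$ that lies in $A$. In particular, neither depends on the order of the cars.
\end{lemma}

\begin{proof}
We may assume that $S$ is nonempty. Let $X'=\up_AX=(T,d+w)$, and let $F(t)$ be the number of cars that drive from $t$ to $t+1$. Then $F(0)=w$, and $F(t)-F(t-1)=|S\cap\{t\}|-|T\cap\{t\}|$. So $F=F_{X,X'}$, and $X\preceq X'$.

Now let $Y=(U,d')\succeq X$ with $U\subseteq A$, and put $G=F_{X',Y}=F_{X,Y}-F$. Then $G(t)\ge0$ wherever $F(t)=0$. No car passes a free space, so $F$ vanishes on $A\setminus T$ and at the space taken by the last car. At any $t\notin A\setminus T$ we have
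\[
 G(t)-G(t-1)=|T\cap\{t\}|-|U\cap\{t\}|\ge0.
\]
Going once around the circle from the last car's space, we find that $G\ge0$ everywhere. Thus $X'\preceq Y$.

The statement about $\down_A$ follows by applying the map $(S,d)\mapsto(m+1-S,-d)$, which reverses both the direction of driving and the order $\preceq$.
\end{proof}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem.chain}
Let $S$ be a column of size $k$, and let $A_1,\dots,A_\ell$ be columns of size at least $k$. Then
\[
 \deg\,\up_S\up_{A_\ell}\cdots\up_{A_1}([k],0)=-\deg\,\down_{A_1}\cdots\down_{A_\ell}(S,0).
\]
\end{lemma}

\begin{proof}
Let $u$ and $v$ be the two degrees; we must show that $u=-v$. For $d\in\Z$, ask whether there is a chain
\begin{equation}\label{eq.chain}
 ([k],0)\preceq X_1\preceq\dots\preceq X_\ell\preceq(S,d)\qquad\text{with $X_i$ lying in $A_i$.}
\end{equation}
By Lemma~\ref{lem.park} and induction on $i$, the elements $\up_{A_i}\cdots\up_{A_1}([k],0)$ form an increasing chain, which is termwise below every chain~\eqref{eq.chain}. So a chain~\eqref{eq.chain} exists if and only if $(S,u)\preceq(S,d)$. By~\eqref{eq.ends} this means $d\ge u$.

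The same argument from the right end shows that a chain exists if and only if $([k],0)\preceq\down_{A_1}\cdots\down_{A_\ell}(S,d)$. The last element has degree $d+v$, so by~\eqref{eq.ends} this means $d\ge-v$. Hence $u=-v$.
\end{proof}

\section{Energy and charge in type $A$}\label{sec.A}

In this section the type is $A_{m-1}^{(1)}$. We begin with the two-column rule of Nakayashiki and Yamada.

\begin{proposition}[\cite{NY}]\label{prop.NY}
Let $|A|\ge|S|$ and $\down_A(S,0)=(T,h)$. Then
\[
 \sigma(A\otimes S)=T\otimes\bigl(S\cup(A\setminus T)\bigr)\qquad\text{and}\qquad H(A\otimes S)=h.
\]
In particular, the left factor of $R\bigl((A,d)\otimes(S,d')\bigr)$ is $\down_A(S,d')$.
\end{proposition}

\begin{proof}
Let $R'$ be the map obtained by inserting these formulas in~\eqref{eq.R}. Call a letter \emph{neutral} if it lies in both or in neither of $A$ and $S$. If the cars of $A\cap S$ go first, they stay where they are, and the neutral letters play no further role. In particular $A\cap S\subseteq T$, so $R'$ preserves the multiset of letters as well as the total degree. Clearly $R'=R$ when $A\otimes S=[p]\otimes[k]$. By Lemma~\ref{lem.unique}, it suffices to check that $R'f_ix=f_iR'x$ whenever $f_ix$ is defined. For $i\ne0$ there are two cases.

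Suppose that the letters $i,i+1$ have multiplicities $1,0$ or $2,1$ in $x$. On every pair of columns with these multiplicities, $f_i$ acts as the transposition of $i$ and $i+1$. One of these letters is neutral, so the transposition preserves the relative order of the remaining cars and spaces. It therefore commutes with $R'$.

Otherwise $x$ and $f_ix$ belong to a string whose restriction to the letters $i,i+1$ is
\[
 \{i\}\otimes\{i\}\longrightarrow\{i\}\otimes\{i+1\}\longrightarrow\{i+1\}\otimes\{i+1\}.
\]
In all three elements, let the displayed car go first. It takes the displayed space without wrapping, and the other cars then move identically. So $R'$ leaves the displayed letters in place and maps the string to a string of the same form.

For $i=0$, use the rotation $\tau(S,d)=(S+1,\,d+|S\cap\{m\}|)$, which satisfies $f_0=\tau^{-1}f_1\tau$. Since $F_{\tau X,\tau Y}(t)=F_{X,Y}(t-1)$, Lemma~\ref{lem.park} gives $\tau\down_A=\down_{A+1}\tau$. The right factor of $R'x$ is determined by the left factor, the multiset of letters and the total degree. Hence $R'$ commutes with $\tau\otimes\tau$, and the case $i=0$ follows from the case $i=1$.
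\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.main}} in type $A$]
Fix $j$ and put $k=k_j$. The columns $b_1,\dots,b_{j-1}$ have size at least $k$, so Proposition~\ref{prop.NY} and Definition~\ref{def.D} give
\[
 \down_{b_1}\cdots\down_{b_{j-1}}(b_j,0)=\bigl(b_j^{(1)},D_j(b)\bigr).
\]
On the other hand, the cars $1,\dots,k$, driving upward, park at the top $k$ entries of the first column of $c$ without wrapping. Rule~\eqref{eq.rule} says that the top $k$ entries of each later column are obtained by parking those of the previous column, and a car wraps exactly at a descent. Hence
\[
 \up_{b_j}\cdots\up_{b_1}([k],0)=\bigl(b_j,\des_j(b)\bigr).
\]
By Lemma~\ref{lem.chain}, $D_j(b)=-\des_j(b)$. Now sum over $j$ and use~\eqref{eq.charge}.
\end{proof}

\begin{example}
Let $m=5$ and $b=245\otimes134\otimes12$. The rows of $c$ are $(2,3,1)$, $(4,4,2)$ and $(5,1)$, so $\des_2(b)=1$, $\des_3(b)=2$ and $\charge(b)=3$. For $j=3$, parking from the left and from the right gives the chains
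\[
 (24,0)\preceq(34,0)\preceq(12,2)\qquad\text{and}\qquad(45,0)\preceq(14,1)\preceq(12,2).
\]
The wraps occur at different steps in the two chains, but their number is the same.
\end{example}

\section{Energy and charge in type $C$}\label{sec.C}

\subsection{Padded columns}
Let $b$ be a KN column of size $k$. We keep the notation of Section~\ref{sec.KN}, and write $P^c,Q^c$ for complements in $[n]$. Put
\[
 E=[n]\setminus(P\cup Q\cup J),\qquad b^+=b^R\cup E\cup\ol E.
\]
Then $|E|=n-k$, so the \emph{padded column} $b^+$ has size $2n-k$. We need one property of the splitting:
\begin{equation}\label{eq.gap}
 \text{no element of $E$ lies between $t_s$ and $z_s$.}
\end{equation}
Indeed, if $x\in E$ and $x<z_s$, then the maximality of $t_1,t_2,\dots,t_s$ gives in turn $x<t_1$, $x<t_2$, \dots, $x<t_s$.

\begin{lemma}\label{lem.pad}
We have $\up_{b^+}(b^L,0)=(b^R,0)$. Consequently, the filling $c$ has no descents between the columns labeled $j$ and $j'$, and rule~\eqref{eq.rule} produces the same entries in column $j'$ if $b_j^R$ is replaced by $b_j^+$.
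\end{lemma}

\begin{proof}
Let the cars of $b^L\cap b^R$ go first; they do not move. The remaining cars are $J\cup\ol I$, and the free spaces are $I\cup\ol J\cup E\cup\ol E$. By~\eqref{eq.gap}, the cars $t_r,\dots,t_1,\ol z_1,\dots,\ol z_r$, taken in this order, park at $z_r,\dots,z_1,\ol t_1,\dots,\ol t_r$. This proves the formula. By Lemma~\ref{lem.park}, it follows that for every order of the cars, no car wraps and no car takes a space outside $b^R$. This gives the second statement.
\end{proof}

\subsection{Passing to type $A$}
Define
\[
 \Psi(b,d)=(b^L,d)\otimes(b^+,d),
\]
a tensor product of graded columns of type $A_{2n-1}^{(1)}$, and extend $\Psi$ to tensor products factor by factor. Denote the operators of type $A_{2n-1}^{(1)}$ by $\hat f_i$. For $0\le i\le n$ put $g_i=\hat f_i\hat f_{2n-i}$; thus $g_0=\hat f_0^{\,2}$ and $g_n=\hat f_n^{\,2}$.

\begin{lemma}[cf.~\cite{Ba,OSS}]\label{lem.embed}
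If $x$ is a tensor product of graded KN columns and $f_ix$ is defined, then $\Psi(f_ix)=g_i\Psi(x)$.
\end{lemma}

\begin{proof}
Let $0<i<n$, and consider first one column $b$. For $V\subseteq[n]$, the move $\ol{i+1}\mapsto\ol i$ on $\ol V$ is the move $i\mapsto i+1$ on $V^c$. So the rule of Section~\ref{sec.KN} says that $f_i$ acts on $b$ as it acts on the type $A_{n-1}$ element $Q^c\otimes P$.

The operator $\hat f_{2n-i}$ involves only the barred part of $b^L\otimes b^+$. This part is $\ol Q\otimes\ol{P^c}$, which becomes $Q^c\otimes P$ under the same complementation. The operator $\hat f_i$ involves only the unbarred part, which is
\[
 \bigl((P\setminus I)\cup J\bigr)\otimes(P\cup E)=\sigma(Q^c\otimes P).
\]
To see this equality, apply Proposition~\ref{prop.NY} on the alphabet $[n]$ to the cars $P$ and the spaces $Q^c=(P\setminus I)\cup J\cup E$. The cars of $P\setminus I$ stay put, and by~\eqref{eq.gap} the cars $z_1,\dots,z_r$ then park at $t_1,\dots,t_r$.

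Since $\sigma$ is a crystal isomorphism, the reduced $i$-signature and the reduced $(2n-i)$-signature of $b^L\otimes b^+$ both equal the reduced $i$-signature of $b$. Moreover, $\hat f_i$ and $\hat f_{2n-i}$ turn the unbarred and barred parts for $b$ into those for $f_ib$. In a tensor product, both operators therefore select the image of the factor selected by $f_i$, and the claim follows.

Now let $(i,y)=(n,n)$ or $(0,1)$, so that $f_i$ and $\hat f_i$ perform the same move on the letters $y,\ol y$. Suppose that $b$ contains exactly one of these letters. Then $b^L$ and $b^+$ both contain that letter and not the other, and changing it in $b$ does not affect $I$, $J$ or $E$. So the sign of $b$ appears twice in $b^L\otimes b^+$.

In the remaining cases $y\in E\cup I\cup J$, and the reduced signature of $b$ is empty. The same is true of $b^L\otimes b^+$. Indeed, if $y\in E$ there are no signs. If $y\in I$, then $y=n$, and the relevant letters are $\ol n\otimes n$. If $y\in J$, then $y=1$, and they are $1\otimes\ol1$. Both give the pair $-+$.

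Thus the reduced signature of $\Psi(x)$ is that of $x$ with every sign doubled. So $\hat f_i^{\,2}$ acts once on $b^L$ and once on $b^+$, where $b$ is the factor selected by $f_i$. For $i=0$ it raises both degrees by $1$, as required.
\end{proof}

\begin{proposition}\label{prop.C}
Let $a,b$ be KN columns with $|a|\ge|b|$, and let $\tilde b$ be the left factor of $\sigma(a\otimes b)$ in type $C_n^{(1)}$. Then
\[
 \bigl(\tilde b^L,\ d+H(a\otimes b)\bigr)=\down_{a^L}\down_{a^+}(b^L,d).
\]
\end{proposition}

\begin{proof}
Let $\hat R$ be the composite of four type $A$ maps $R$ that moves the third of four graded columns to the first place, and then the fourth to the second place. We claim that $\hat R\Psi=\Psi R$. By Lemma~\ref{lem.embed}, both sides carry $f_i$ to $g_i$. They agree when $a\otimes b=[p]\otimes[k]$: we have $[k]^L=[k]$ and $[k]^+=[2n-k]$, so both sides merely permute the four graded columns. Lemma~\ref{lem.unique} proves the claim.

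Now compare the leftmost factors of the two sides at $(a,0)\otimes(b,d)$. That of $\Psi R$ is the left side of the stated formula. That of $\hat R\Psi$ is the right side, by Proposition~\ref{prop.NY}, since $|b^L|\le|a^L|\le|a^+|$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm.main}} in type $C$]
Fix $j$, put $k=k_j$, and let
\[
 (A_1,\dots,A_\ell)=(b_1^L,b_1^+,\dots,b_{j-1}^L,b_{j-1}^+),\qquad S=b_j^L.
\]
Repeated use of Proposition~\ref{prop.C} shows that $\down_{A_1}\cdots\down_{A_\ell}(S,0)$ has degree $D_j(b)$. By rule~\eqref{eq.rule} and Lemma~\ref{lem.pad}, $\up_S\up_{A_\ell}\cdots\up_{A_1}([k],0)$ has degree $\des_j(b)$, just as in type $A$. Lemma~\ref{lem.chain} gives $D_j(b)=-\des_j(b)$, and~\eqref{eq.charge} completes the proof.
\end{proof}

\begin{example}
In type $C_3^{(1)}$, let $a=\{3,\ol3\}$ and $b=\{2\}$. Then $a^L=\{2,\ol3\}$, $a^R=\{3,\ol2\}$ and $a^+=\{1,3,\ol2,\ol1\}$. The first row of $c$ is $(2,3,2,2)$, and $\charge(a\otimes b)=1$. Parking downward in $a^+$ and then in $a^L$ gives $(\{2\},0)\mapsto(\{1\},0)\mapsto(\{\ol3\},-1)$, so $D(a\otimes b)=-1$.
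\end{example}

\section{Further remarks}\label{sec.remarks}

\subsection{A minimum formula}
For columns $S,T$ of equal size, put $\delta(S,T)=\max_t\bigl(|T\cap[t]|-|S\cap[t]|\bigr)$, so that $(S,d)\preceq(T,d')$ if and only if $d'-d\ge\delta(S,T)$. Let $A_1,\dots,A_\ell$ and $S$ be the columns to which Lemma~\ref{lem.chain} was applied, in either type. The proof of that lemma shows that
\[
 -D_j(b)=\des_j(b)=\min\sum_{i=1}^{\ell}\delta(S_i,S_{i+1}),
\]
where $S_{\ell+1}=S$ and the minimum is over all subsets $S_i\subseteq A_i$ of size $k_j$.

\subsection{Types $B$ and $D$}
Our treatment of type $C$ rests on an embedding into type $A$, and it does not cover types $B_n^{(1)}$ and $D_n^{(1)}$. The proof of Lemma~\ref{lem.chain}, however, uses only a partial order with extremal lifts. It would be interesting to know whether the orders on columns described in~\cite{Is} lead to an equally short argument in those types.

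\begin{thebibliography}{99}

\bibitem{AK} T.~Akasaka and M.~Kashiwara, \emph{Finite-dimensional representations of quantum affine algebras}, Publ. Res. Inst. Math. Sci. \textbf{33} (1997), 839--867.

\bibitem{Ba} T.~H. Baker, \emph{Zero actions and energy functions for perfect crystals}, Publ. Res. Inst. Math. Sci. \textbf{36} (2000), 533--572.

\bibitem{FM} P.~A. Ferrari and J.~B. Martin, \emph{Stationary distributions of multi-type totally asymmetric exclusion processes}, Ann. Probab. \textbf{35} (2007), 807--832.

\bibitem{Is} M.~Ishii, \emph{Tableau models for semi-infinite Bruhat order and level-zero representations of quantum affine algebras}, arXiv:2105.01518.

\bibitem{KMN} S.-J. Kang, M.~Kashiwara, K.~C. Misra, T.~Miwa, T.~Nakashima, and A.~Nakayashiki, \emph{Affine crystals and vertex models}, Internat. J. Modern Phys. A \textbf{7}, Suppl. 1A (1992), 449--484.

\bibitem{KN} M.~Kashiwara and T.~Nakashima, \emph{Crystal graphs for representations of the $q$-analogue of classical Lie algebras}, J. Algebra \textbf{165} (1994), 295--345.

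\bibitem{KMO} A.~Kuniba, S.~Maruyama, and M.~Okado, \emph{Multispecies TASEP and combinatorial $R$}, J. Phys. A \textbf{48} (2015), 34FT02.

\bibitem{LaSc} A.~Lascoux and M.-P. Sch\"utzenberger, \emph{Sur une conjecture de H.~O. Foulkes}, C. R. Acad. Sci. Paris S\'er. A-B \textbf{286} (1978), A323--A324.

\bibitem{Le} C.~Lenart, \emph{From Macdonald polynomials to a charge statistic beyond type $A$}, J. Combin. Theory Ser. A \textbf{119} (2012), 683--712.

\bibitem{LL} C.~Lenart and A.~Lubovsky, \emph{A generalization of the alcove model and its applications}, J. Algebraic Combin. \textbf{41} (2015), 751--783.

\bibitem{LNSSS} C.~Lenart, S.~Naito, D.~Sagaki, A.~Schilling, and M.~Shimozono, \emph{A uniform model for Kirillov--Reshetikhin crystals II. Alcove model, path model, and $P=X$}, Int. Math. Res. Not. IMRN (2017), no.~14, 4259--4319.

\bibitem{LS} C.~Lenart and A.~Schilling, \emph{Crystal energy functions via the charge in types $A$ and $C$}, Math. Z. \textbf{273} (2013), 401--426; arXiv:1107.4169.

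\bibitem{MV1} O.~Mandelshtam and J.~Valencia-Porras, \emph{Macdonald polynomials at $t=0$ through twisted multiline queues}, arXiv:2407.05362.

\bibitem{MV2} O.~Mandelshtam and J.~Valencia-Porras, \emph{Type $C$ multiline queues and the open-boundary TASEP}, arXiv:2607.24637.

\bibitem{NY} A.~Nakayashiki and Y.~Yamada, \emph{Kostka polynomials and energy functions in solvable lattice models}, Selecta Math. (N.S.) \textbf{3} (1997), 547--599.

\bibitem{OSS} M.~Okado, A.~Schilling, and M.~Shimozono, \emph{Virtual crystals and fermionic formulas of type $D_{n+1}^{(2)}$, $A_{2n}^{(2)}$, and $C_n^{(1)}$}, Represent. Theory \textbf{7} (2003), 101--163.

\bibitem{ST} A.~Schilling and P.~Tingley, \emph{Demazure crystals, Kirillov--Reshetikhin crystals, and the energy function}, Electron. J. Combin. \textbf{19} (2012), no.~2, Paper~4.

\bibitem{She} J.~T. Sheats, \emph{A symplectic jeu de taquin bijection between the tableaux of King and of De Concini}, Trans. Amer. Math. Soc. \textbf{351} (1999), 3569--3607.

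\bibitem{Sh} M.~Shimozono, \emph{Affine type $A$ crystal structure on tensor products of rectangles, Demazure characters, and nilpotent varieties}, J. Algebraic Combin. \textbf{15} (2002), 151--187.

\end{thebibliography}

\end{document}
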